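\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\title[Chromatic numbers for hereditary properties]{The Chromatic Number of
Random Graphs and Hypergraphs with respect to Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a hereditary property $\cP$, let $\chi_\cP(G)$ be the least number of parts
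in a partition of $V(G)$ into sets inducing members of $\cP$, and let
$\alpha_\cP(G)$ be the largest size of such a set. Bollob\'as and Thomason
(1995, 2000) determined $\chi_\cP$ of a dense random graph up to a factor
$1+o(1)$, using the structure theory of hereditary graph properties. No such
theory is available for hypergraphs. We solve the problem for $k$-uniform
colored hypergraphs, for every $k\ge2$ and every $\cP$, with an additive error:
with high probability
$$
n/\chi_\cP=\alpha_\cP-O(1)\qquad\text{and}\qquad
\alpha_\cP=(1+o(1))\,(k!\ln n/\kappa)^{1/(k-1)},
$$
where $\kappa$ is an extremal constant of $\cP$. The first formula sharpens the
Bollob\'as--Thomason theorem already for graphs. For $k\ge3$ we also show that
$\alpha_\cP$ is concentrated on $r+1$ consecutive values, where $r$ is the
coloring number of $\cP$, and that this is best possible in general. For
example, the size of the largest tetrahedron-free set in a random $3$-uniform
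hypergraph is concentrated on two values, although even its leading constant
depends on Tur\'an's tetrahedron problem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and the main result}
Fix an integer $k\ge2$ and a finite set $C$ of colors. A {\bf $k$-graph} on a
finite set $V$ is a map $H:\binom Vk\to C$. Ordinary $k$-uniform hypergraphs
are the case $C=\{\text{edge},\text{non-edge}\}$. For $S\subset V$, the
restriction of $H$ to $\binom Sk$ is the {\bf induced subgraph} $H[S]$.

A {\bf family} is a class of $k$-graphs closed under isomorphism. We write
$\cA_j$ for the set of members of a family $\cA$ on the vertex set
$[j]=\{1,\dots,j\}$. A {\bf hereditary property} is a family $\cP$ closed under
taking induced subgraphs. It is {\bf non-trivial} if $\cP_j\neq\emptyset$ for
every $j$ and some $k$-graph is not in $\cP$. A {\bf $\cP$-set} of a $k$-graph
$G$ is a set $S$ with $G[S]\in\cP$. Let $\alpha_\cP(G)$ be the largest size of
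a $\cP$-set, and let $\chi_\cP(G)$ be the least number of $\cP$-sets that
partition the vertices.

Fix a probability measure $\mu$ on $C$ with $\mu_0:=\min_{c}\mu(c)>0$. The
random $k$-graph $G_n$ on $[n]$ colors the $k$-sets independently according to
$\mu$. We put $\mu(H)=\prod_e\mu(H(e))$ and
$\mu(\cA_j)=\Prob[G_j\in\cA]$. An event holds {\bf w.h.p.} if its probability
tends to $1$ as $n\to\infty$.

Two parameters of $\cP$ enter the result. A {\bf template} $T$ on $V$ assigns
a non-empty set $T(e)\subset C$ to each $e\in\binom Vk$. It is {\bf $\cP$-good}
if $\cP$ contains every $H$ on $V$ with $H(e)\in T(e)$ for all $e$. The cost of
$e$ is $-\ln\mu(T(e))$, and $\cost(T)$ is the sum of the costs of all $k$-sets.
Define
\begin{equation}\label{kappa}
\varphi(t):=\min\{\cost(T):T\text{ is a $\cP$-good template on }[t]\},\qquad
\kappa:=\lim_{t\to\infty}\varphi(t)\Big/\binom tk .
\end{equation}
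The {\bf coloring number} $r=r(\cP)$ is the largest integer for which there are
colors $c_1,\dots,c_r$, not necessarily distinct, with the following property:
$\cP$ contains every $k$-graph whose vertices can be split into sets
$V_1,\dots,V_r$, possibly empty, so that all $k$-subsets of $V_i$ have color
$c_i$.

\begin{thm}[Main Theorem]\label{main}
Let $k\ge2$ and let $\cP$ be a non-trivial hereditary property of $k$-graphs.
There are a constant $R=R(\cP,\mu)$ and integers
\begin{equation}\label{masym}
m=m(n)=(1+o(1))\left(\frac{k!\,\ln n}{\kappa}\right)^{1/(k-1)}
\end{equation}
for which the following statements hold w.h.p.
\begin{enumerate}
\item[(i)] $\displaystyle m-R\le\frac{n}{\chi_\cP(G_n)}\le\alpha_\cP(G_n)\le m$.
\item[(ii)] If $k\ge3$, then $\alpha_\cP(G_n)\in\{m-r,\dots,m\}$.
\end{enumerate}
\end{thm}

\subsection{Remarks and examples}
The limit in (\ref{kappa}) exists. Indeed, a restriction of a good template is
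good, so deleting a random vertex shows that $\varphi(t)/\binom tk$ is
non-decreasing. Any member of $\cP_t$ is itself a good template, so
$\kappa\le\ln(1/\mu_0)$. If $F\notin\cP$ has $f$ vertices, then $\varphi(f)>0$
and hence $\kappa>0$. Splitting $F$ into singletons shows that $r<f$, and
Ramsey's theorem gives $r\ge1$.

Consider ordinary hypergraphs with edge probability $p\in(0,1)$. Let $F$ be a
hypergraph with at least one edge, and let $\cP$ consist of the hypergraphs
with no copy of $F$, induced or not. In a good template, the $k$-sets that are
allowed to be edges form an $F$-free hypergraph, and this is the only
restriction. Hence $\kappa=(1-\pi(F))\ln\frac1{1-p}$, where $\pi(F)$ is the
Tur\'an density. Also $r=\chi(F)-1$, where $\chi(F)$ is the least number of
edgeless sets that partition $V(F)$. This gives the following special case.

\begin{cor}
Let $k\ge3$ and let $F$ be a fixed $k$-uniform hypergraph with at least one
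edge. In the binomial random $k$-uniform hypergraph with constant edge
probability $p\in(0,1)$, the size of the largest vertex set containing no copy
of $F$ is concentrated on $\chi(F)$ consecutive values. For the tetrahedron
$K_4^{(3)}$ it is concentrated on two values.
\end{cor}

The example also shows that an explicit formula for $\kappa$ would solve the
hypergraph Tur\'an problem. We make no attempt to optimize $R$. However, the
error in (i) cannot be replaced by $o(1)$, and the interval in (ii) cannot be
shortened in general.

\begin{prop}\label{sharp}
Let $p=1/2$ and let $\cP$ consist of the hypergraphs whose vertices can be
split into $r$ edgeless sets, so that $r(\cP)=r$. Along a suitable sequence of
values of $n$, each of $r+1$ values is taken by $\alpha_\cP(G_n)$ with
probability bounded away from $0$. Along the same sequence,
$\alpha_\cP(G_n)-n/\chi_\cP(G_n)\ge r-o(1)$ with probability bounded away
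from $0$.
\end{prop}

\subsection{Earlier work}

\subsubsection{Independent sets and ordinary colorings}
Matula \cite{Ma} and Bollob\'as and Erd\H os \cite{BE} showed that the
independence number $\alpha$ of a dense random graph is concentrated on two
values. Bollob\'as \cite{B88} proved that its chromatic number is
$(1+o(1))n/\alpha$, and Heckel \cite{He} determined $n/\chi$ up to an additive
$o(1)$. For the usual chromatic numbers of random hypergraphs, see Shamir
\cite{Sh} and Krivelevich and Sudakov \cite{KS}.

\subsubsection{Hereditary properties of graphs}
Scheinerman \cite{Sc} proved that $\chi_\cP$ has order $n/\ln n$. Bollob\'as
and Thomason found the leading constant for every $\cP$, first for $p=1/2$
\cite{BT95} and then for all constant $p$ \cite{BT00}. Finer results are known
for particular properties. Fountoulakis, Kang and McDiarmid \cite{FKM10,FKM14}
treated bounded maximum degree and bounded average degree. Bohman, Michelen and
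Mubayi \cite{BMM} showed that the size of the largest clique-free set lies in
an interval of bounded length. These results use a concrete description of the
graphs with the property in question.

\subsubsection{Hereditary properties of hypergraphs}
For $k\ge3$, the number of members of $\cP$ is known up to a factor
$e^{o(n^k)}$ in terms of good templates. This is due to Ishigami \cite{Is} for
colored hypergraphs and to Dotson and Nagle \cite{DN} for ordinary ones; see
also Terry \cite{Te}. The optimal templates are unknown, even for
$F=K_4^{(3)}$. As far as we know, the analogue of the Bollob\'as--Thomason
theorem was open for every $k\ge3$, and the additive estimate (i) for general
$\cP$ was open also for $k=2$.

\subsection{Covers and uncrossing}
The counting theorem gives (\ref{masym}), but its error term is far too large
for (i) and (ii). We therefore define $m$ implicitly, as the largest size that
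is not ruled out by a family of unlikely induced subgraphs. Such covers come
from the work of Kahn and Kalai \cite{KK} on expectation thresholds. Their
duality with spread measures is due to Talagrand \cite{Ta} and was exploited by
Frankston, Kahn, Narayanan and Park \cite{FKNP}. The use of the second moment
method with a spread measure appears in Mossel, Niles-Weed, Sun and Zadik
\cite{MNSZ}. To obtain very small failure probabilities we use the packing and
martingale argument of \cite{B88}.

These tools lose a factor in the weight of a cover, which would normally
translate into a change in $n$. The new step, Lemma \ref{mainlem}, pays for
this loss with a few vertices instead. Suppose that every member of $\cP$ on
$m$ vertices contains a moderately unlikely subgraph, even after any $rb$
vertices are deleted. For two such subgraphs that overlap, either the union is
very unlikely or the intersection is again moderately unlikely. This is an
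approximate form of the classical uncrossing of tight sets of a submodular
function. Repeated intersection produces $r+1$ almost disjoint large subgraphs.
By the definition of $r$, the $k$-sets between them are constrained, and so
their union is very unlikely.

\section{The Counting Theorem and the Main Lemma}

We use the following theorem only to prove (\ref{masym}).

\begin{thm}[Ishigami {\cite[Theorem 1.1]{Is}}; see also \cite{DN,Te}]\label{count}
Let $\cQ$ be a hereditary property of $k$-graphs over a finite color set, with
$\cQ_t\neq\emptyset$ for all $t$. Then
$$
\ln|\cQ_t|=\max_T\sum_{e}\ln|T(e)|+o(t^k),
$$
where $T$ ranges over the $\cQ$-good templates on $[t]$.
\end{thm}

\begin{cor}\label{weighted}
$\ln\mu(\cP_t)=-(\kappa+o(1))\binom tk$.
\end{cor}

\begin{proof}
An optimal template gives $\mu(\cP_t)\ge e^{-\varphi(t)}$. For the upper bound,
suppose first that all $\mu(c)$ are multiples of $1/q$. Split each color $c$
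into $q\mu(c)$ shades, and let $\cQ$ consist of the shadings of members of
$\cP$. Then $|\cQ_t|=q^{\binom tk}\mu(\cP_t)$. Forgetting the shades turns a
$\cQ$-good template $T'$ into a $\cP$-good template $T$ with
$|T'(e)|\le q\mu(T(e))$. Theorem \ref{count} now gives
$\ln\mu(\cP_t)\le-\varphi(t)+o(t^k)$. In general, approximate $\mu$ by a
rational measure within factors $e^{\pm\delta}$. This changes both
$\ln\mu(\cP_t)$ and $\varphi(t)$ by at most $\delta\binom tk$, and $\delta>0$
is arbitrary.
\end{proof}

\begin{setup}
From now on $k$, $\mu$ and $\cP$ are fixed, and $n$ is sufficiently large. Put
$$
M:=(\ln n)^{1/(k-1)},\qquad K:=1+2(k!/\kappa)^{1/(k-1)},
$$
and fix $\gamma\in(0,1)$ with $\gamma^{k-1}\ln(1/\mu_0)\le1/4$. For
$1\le j\le\gamma M$ we then have
\begin{equation}\label{small}
\mu_0^{-\binom jk}\le n^{j/4}\qquad\text{and}\qquad\binom nj\ge n^{3j/4}.
\end{equation}
\end{setup}

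\begin{df}
The {\bf weight} of a family $\cU$ is
$$
w(\cU):=\sum_{j\ge1}\binom nj\mu(\cU_j),
$$
the expected number of non-empty sets $S$ with $G_n[S]\in\cU$. We call $\cU$ a
{\bf cover} of $\cP_t$ if every $H\in\cP_t$ has a non-empty set $S$ with
$H[S]\in\cU$. A cover is {\bf large} if all its members have more than
$\gamma M$ vertices. An integer $t\ge1$ is {\bf blocked} if $\cP_t$ has a cover
of weight at most $e^{-M}$.
\end{df}

\begin{lem}[Main Lemma]\label{mainlem}
There is $\eps=\eps(\cP,\mu)\in(0,1)$ such that the following holds for all
large $n$. Let $b$ and $m$ be positive integers with
$$
b\le\eps M,\qquad \eps b\ln n\ge M,\qquad rb<m\le KM .
$$
If $\cP_{m-rb}$ has a large cover of weight at most $n^{\eps b}$, then $m$ is
blocked.
\end{lem}

The next lemma turns the absence of a cover into the existence of a $\cP$-set.

\begin{lem}\label{exist}
Let $k\le t\le KM$, $n/M^3\le N\le n$ and $z\ge0$. Suppose that $\cP_t$ has no
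large cover of weight at most $e^z(16n/N)^t$. Then
\begin{enumerate}
\item[(a)] $\Prob[\alpha_\cP(G_N)<t]\le e^{-z}+1/n$;
\item[(b)] if $z\ge k\ln n$, then $\Prob[\alpha_\cP(G_N)<t]\le\exp(-n^{3/2})$.
\end{enumerate}
\end{lem}

\section{Proof of the Main Theorem}

We first deduce Theorem \ref{main} from the two lemmas, which are proved in the
next section.

\subsection{The number $m$}
By heredity, a cover of $\cP_t$ is also a cover of $\cP_{t+1}$. So if $t$ is
blocked, then $t+1$ is blocked. Put $m_0:=(k!/\kappa)^{1/(k-1)}M$.

\begin{claim}\label{location}
For fixed $\eta\in(0,1)$ and large $n$, the integer $\lceil(1+\eta)m_0\rceil$
is blocked and $\lfloor(1-\eta)m_0\rfloor$ is not.
\end{claim}

\begin{proof}
Let $t=\lceil(1+\eta)m_0\rceil$. The $t$-vertex members of $\cP$ form a cover
of $\cP_t$. By Corollary \ref{weighted}, its weight is at most
$$
n^t\mu(\cP_t)=\exp\big(-((1+\eta)^{k-1}-1+o(1))\,t\ln n\big)\le e^{-M}.
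$$

Now let $t=\lfloor(1-\eta)m_0\rfloor$, and fix $\beta>0$ with
$(\kappa+\beta)(1+\beta)^{k-1}(1-\eta)\le(1-\eta/2)\kappa$. The degree of a
vertex in a template is the total cost of the $k$-sets containing it. Start
with an optimal good template on $u=\lfloor(1+\beta)t\rfloor$ vertices. As long
as the current template has $i>t$ vertices and one of them has degree greater
than $(\kappa+\beta)\binom{i-1}{k-1}$, delete that vertex. If we reached $t$
vertices, then, since $\varphi(u)\le\kappa\binom uk$, we would have
$$
\varphi(t)\le\kappa\binom tk-\beta\left(\binom uk-\binom tk\right).
$$
This contradicts (\ref{kappa}) for large $t$. So the process stops earlier.
Restricting the resulting template to $t$ vertices, we obtain a good template
$T$ on $[t]$ in which every degree is at most
$$
(\kappa+\beta)\frac{((1+\beta)t)^{k-1}}{(k-1)!}\le k\,(1-\eta/2)\ln n .
$$
Each $k$-set is counted in $k$ degrees. Hence the $k$-subsets of any
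$S\subset[t]$ have total cost at most $(1-\eta/2)|S|\ln n$.

Let $H$ be $G_t$ conditioned on the event that every $k$-set $e$ has its color
in $T(e)$. Then $H\in\cP$ always. For any family $\cU$ and any $j$-set $S$, we
have $\Prob[H[S]\in\cU]\le n^{(1-\eta/2)j}\mu(\cU_j)$. If $\cU$ covers $\cP_t$,
it follows that
$$
1\le\sum_{j=1}^t\binom tj n^{(1-\eta/2)j}\mu(\cU_j)\le w(\cU),
$$
because $\binom tj\le(t/n)^j\binom nj$ and $t\le n^{\eta/2}$. Thus $t$ is not
blocked.
\end{proof}

Define $m=m(n)$ to be the largest integer that is not blocked. Claim
\ref{location} gives (\ref{masym}), and in particular $m\le KM$. Since $m+1$ is
blocked, Markov's inequality gives
$$
\Prob[\alpha_\cP(G_n)>m]\le e^{-M}=o(1).
$$
The inequality $n/\chi_\cP\le\alpha_\cP$ always holds. It remains to prove the
lower bounds in (i) and (ii).

\subsection{Proof of (ii)}
Let $k\ge3$. Then $\ln n\ge M^2$, so Lemma \ref{mainlem} applies with $b=1$.
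Since $m$ is not blocked, $\cP_{m-r}$ has no large cover of weight at most
$n^\eps$. We also have $e^M16^{m-r}=e^{O(M)}\le n^\eps$. Lemma \ref{exist}(a),
with $t=m-r$, $N=n$ and $z=M$, shows that $\alpha_\cP(G_n)\ge m-r$ w.h.p.

\subsection{Proof of (i)}
Let $k\ge2$, and put
$$
b:=\lceil(k+5K)/\eps\rceil,\qquad i_0:=\lfloor3\log_2M\rfloor,\qquad
N_i:=\lceil n2^{-i}\rceil,\qquad t_i:=m-rbi .
$$
Let $1\le i\le i_0$. Then $N_i\ge n/M^3$, $bi\le\eps M$ and $t_i\ge m/2$. Since
$M\le\ln n$, we also have $\eps bi\ln n\ge M$ and
$$
n^k(16n/N_i)^{t_i}\le\exp\big(k\ln n+(4+i)KM\big)\le n^{(k+5K)i}\le n^{\eps bi}.
$$
By Lemma \ref{mainlem} with $bi$ in place of $b$, the set $\cP_{t_i}$ has no
large cover of weight at most $n^{\eps bi}$. So Lemma \ref{exist}(b) applies
with $z=k\ln n$. There are at most $2^n$ vertex sets. Hence w.h.p., for every
$1\le i\le i_0$, every set of $N_i$ vertices of $G_n$ contains a $\cP$-set of
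size $t_i$.

We now color in rounds $i=1,\dots,i_0$. In round $i$, remove $\cP$-sets of size
$t_i$ as long as at least $N_i$ vertices remain. At most $N_{i-1}$ vertices are
present at the start of this round, so it uses at most $n2^{-i}/t_i+2$ sets.
After the last round, at most $2n/M^3+1$ vertices remain, and each of them is a
$\cP$-set by itself. Since $1/t_i\le1/m+2rbi/m^2$ and $\sum_ii2^{-i}\le2$, we
obtain
$$
\chi_\cP(G_n)\le\frac nm+\frac{4rbn}{m^2}+2i_0+\frac{2n}{M^3}+1
\le\frac nm\left(1+\frac Rm\right),\qquad R:=4rb+1 .
$$
Therefore $n/\chi_\cP(G_n)\ge m-R$. This proves Theorem \ref{main}.\qed

\section{Proofs of the Lemmas and of Sharpness}

\subsection{Proof of Lemma \ref{mainlem}}
The coloring number is used only through the following claim.

\begin{claim}\label{cross}
There are $c,q>0$, depending only on $\cP$ and $\mu$, with the following
property. Let $J_1,\dots,J_{r+1}\subset[n]$ be disjoint sets, each of size at
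least $u\ge q$. Conditionally on any values of $G_n[J_1],\dots,G_n[J_{r+1}]$,
the probability that $J_1\cup\dots\cup J_{r+1}$ is a $\cP$-set is at most
$e^{-cu^k}$.
\end{claim}

\begin{proof}
By the maximality of $r$, for each $(c_1,\dots,c_{r+1})\in C^{r+1}$ there is a
$k$-graph outside $\cP$ that splits into $r+1$ parts, with all $k$-subsets of
the $i$-th part colored $c_i$. Let $f\ge k$ bound the orders of these finitely
many $k$-graphs. By Ramsey's theorem there is $q$ such that every $k$-graph on
$q$ vertices has a monochromatic set of $f$ vertices. Put
$Q=\binom{(r+1)q}{k}$.

A {\bf block} is a set consisting of $q$ vertices from each $J_i$. Whatever the
colors inside the sets $J_i$ are, some coloring of the remaining $k$-subsets of
a block creates one of the forbidden $k$-graphs. So each block fails to be a
$\cP$-set with conditional probability at least $\mu_0^Q$.

A uniformly random block contains a given $k$-set with probability at most
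$(q/u)^k$. Hence each block shares a $k$-set with at most a fraction
$Q(q/u)^k$ of all blocks. We can therefore greedily choose at least $(u/q)^k/Q$
blocks, no two of which share a $k$-set. They are conditionally independent,
and the claim follows with $c=\mu_0^Q/(Qq^k)$.
\end{proof}

Set
$$
K_1:=1+K(3K+3),\qquad K_2:=1+K_1+2rK_1K^{k-1}\ln(1/\mu_0),
$$
and choose $\eps\in(0,1)$ so small that
\begin{equation}\label{epschoice}
2rK_1\eps\le\gamma/2\qquad\text{and}\qquad
(r+1)K_2\eps\le\tfrac12c(\gamma/2)^k .
\end{equation}
Put $s:=\eps b\ln n$ and $\tau:=2K_1\eps M$. Thus $s\ge M$, $b\le\tau$ and
$r\tau\le\gamma M/2$. Let $\cU$ be a large cover of $\cP_{m-rb}$ with
$w(\cU)\le e^s$. We may discard its members with more than $m$ vertices.

\medskip\noindent{\bf Intersections.}
Let $\cA$ be a family whose members have at most $m$ vertices. For a $k$-graph
$I$ on a set $Z\subset[n]$, define
$$
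x_\cA(I):=\Ex\Big[\,\#\{S:Z\subset S\subset[n],\ G_n[S]\in\cA\}
\ \Big|\ G_n[Z]=I\Big].
$$
This depends only on the isomorphism type of $I$. Counting the pairs $(Z,S)$
with $\emptyset\ne Z\subset S$ and $G_n[S]\in\cA$ in two ways gives, for every
$\theta>0$,
\begin{equation}\label{markov}
w\big(\{I:x_\cA(I)\ge\theta\}\big)\le2^mw(\cA)/\theta .
\end{equation}
Put $\theta:=e^{-s-2m-2M}$ and define
$$
\cU^0:=\cU,\qquad\cU^{a+1}:=\{I:x_{\cU^a}(I)\ge\theta\}\quad(a\ge0).
$$
All members of these families have at most $m$ vertices. By (\ref{markov}),
each step multiplies the weight by at most $e^{s+3m+2M}\le e^{(3K+3)s}$. Since
$s=\eps bM^{k-1}$ and $b\le M$, we get
\begin{equation}\label{moderate}
\ln w(\cU^a)\le s+\frac mb(3K+3)s\le K_1\eps M^k\qquad(0\le a\le m/b).
\end{equation}
By (\ref{small}), a family with a member on $j\le\gamma M$ vertices has weight
at least $n^{j/2}$. Comparing this with (\ref{moderate}) yields a gap in the
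possible sizes:
\begin{equation}\label{gap}
\text{if $a\le m/b$, each member of $\cU^a$ has at most $\tau$ or more than
$\gamma M$ vertices.}
\end{equation}

\medskip\noindent{\bf Unions of two sets.}
For $0\le a\le m$, let $\cR^a$ consist of the $k$-graphs $H$ whose vertex set
can be written as $A\cup B$, where
\begin{equation}\label{pair}
H[A]\in\cU^a,\qquad H[B]\in\cU,\qquad A\cap B\ne\emptyset,\qquad
H[A\cap B]\notin\cU^{a+1}.
\end{equation}
Then $w(\cR^a)$ is at most the expected number of pairs $(A,B)$ satisfying
(\ref{pair}) in $G_n$. Fix $B$ and condition on $G_n[B]\in\cU$. There are at
most $2^m$ choices for $Z=A\cap B$. A $k$-subset of $A$ that is not contained
in $Z$ is not contained in $B$. So, for each $Z$ with $G_n[Z]\notin\cU^{a+1}$,
the conditional expected number of choices for $A$ is at most
$x_{\cU^a}(G_n[Z])<\theta$. Consequently
\begin{equation}\label{rare1}
\sum_{a=0}^mw(\cR^a)\le(m+1)\,e^s\,2^m\theta\le e^{-2M}.
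\end{equation}

\medskip\noindent{\bf Unions of $r+1$ sets.}
Let $\cU^*:=\bigcup_{0\le a\le m/b}\cU^a$. Let $\cV$ consist of the $k$-graphs
with at least $\gamma M/2$ vertices that can be obtained from a member of
$\cU^*$ by deleting at most $r\tau$ vertices. At most $r\tau m^{k-1}$ of the
$k$-sets meet the deleted vertices. Hence every $J\in\cV$ satisfies
$x_{\cU^*}(J)\ge\mu_0^{r\tau m^{k-1}}$. By (\ref{markov}) and (\ref{moderate}),
$$
w(\cV)\le2^m\mu_0^{-r\tau m^{k-1}}(m+1)\,e^{K_1\eps M^k}\le e^{K_2\eps M^k}.
$$
Let $\cR^*$ consist of the members of $\cP$ whose vertices can be partitioned
into $r+1$ sets, each inducing a member of $\cV$. Disjoint sets induce
independent subgraphs of $G_n$. Therefore Claim \ref{cross} and
(\ref{epschoice}) give
\begin{equation}\label{rare2}
w(\cR^*)\le w(\cV)^{r+1}e^{-c(\gamma M/2)^k}
\le e^{-\frac12c(\gamma M/2)^k}\le e^{-2M}.
\end{equation}

By (\ref{rare1}) and (\ref{rare2}), the family
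$\cR:=\cR^*\cup\cR^0\cup\dots\cup\cR^m$ has weight at most $e^{-M}$. It remains
to show that $\cR$ covers $\cP_m$. Suppose that some $H\in\cP_m$ has no induced
subgraph in $\cR$. Call a set $B\subset[m]$ {\bf basic} if $H[B]\in\cU$. Since
$\cP$ is hereditary and $\cU$ covers $\cP_{m-rb}$, every set of at most $rb$
vertices is disjoint from some basic set.

\begin{claim}\label{core}
Every basic set contains a set $A$ such that $H[A]\in\cU^*$, $|A|>\gamma M$,
and every basic set $B$ satisfies $|A\setminus B|<b$ or $|A\cap B|\le\tau$.
\end{claim}

\begin{proof}
Start with $A$ equal to the given basic set. As $\cU$ is large,
$|A|>\gamma M$. Suppose that after $a$ steps we have $H[A]\in\cU^a$ and
$\gamma M<|A|\le m-ab$, and that some basic $B$ satisfies
$|A\setminus B|\ge b$ and $|A\cap B|>\tau$. Since $H[A\cup B]\notin\cR^a$, we
have $H[A\cap B]\in\cU^{a+1}$. Also $0<|A\cap B|\le m-(a+1)b$, so $a+1\le m/b$.
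By (\ref{gap}), $|A\cap B|>\gamma M$. Replace $A$ by $A\cap B$ and continue.
The process must stop, and the final set has the required properties.
\end{proof}

Call a set as in Claim \ref{core} a {\bf core}. We choose cores
$A_1,\dots,A_{r+1}$ one at a time. Suppose that $A_1,\dots,A_i$ have been
chosen, where $0\le i\le r$. Pick $b$ vertices from each of them, and take a
basic set $B$ that avoids all the picked vertices. For $j\le i$ we have
$|A_j\setminus B|\ge b$, and hence $|A_j\cap B|\le\tau$. Let $A_{i+1}$ be a
core contained in $B$.

Any two of these cores share at most $\tau$ vertices. The sets
$J_i:=A_i\setminus\bigcup_{j<i}A_j$ are disjoint, and each arises from $A_i$ by
deleting at most $r\tau\le\gamma M/2$ vertices. Thus $H[J_i]\in\cV$ for every
$i$. Since $\cP$ is hereditary, $H[J_1\cup\dots\cup J_{r+1}]\in\cR^*$. This
contradicts the choice of $H$ and proves the lemma.\qed

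\subsection{Proof of Lemma \ref{exist}}
For $\gamma M<j\le t$, put $L_j:=4^{-t}e^{-z}\binom Nj$.

\begin{claim}\label{spread}
There is a probability measure $\nu$ on $\cP_t$, invariant under permutations
of $[t]$, such that
$$
\nu\{H:H[S]=I\}\le L_{|S|}\,\mu(I)
$$
for every $S\subset[t]$ with $|S|>\gamma M$ and every $k$-graph $I$ on $S$.
\end{claim}

\begin{proof}
If $t\le\gamma M$, any invariant measure will do. Otherwise consider the finite
zero-sum game in which one player picks $H\in\cP_t$, the other picks a pair
$(S,I)$ as above, and the first pays
$\mathbf 1[H[S]=I]/(L_{|S|}\mu(I))$. The game is invariant under permutations
of $[t]$, so both players have invariant optimal strategies. If the value is at
most $1$, we are done.

If the value exceeds $1$, the minimax theorem gives an invariant probability
measure $y$ on the pairs $(S,I)$ such that
$$
\sum_{|S|>\gamma M}\frac{y(S,H[S])}{L_{|S|}\,\mu(H[S])}>1
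\qquad\text{for all }H\in\cP_t .
$$
One of the terms of this sum is at least $2^{-t}$. So we obtain a large cover
$\cU$ of $\cP_t$ by setting
$$
\cU_j:=\{I:y([j],I)\ge2^{-t}L_j\,\mu(I)\}\qquad(\gamma M<j\le t).
$$
It satisfies $\sum_jL_j\mu(\cU_j)\le2^t$. Since
$\binom nj\le(2n/N)^t\binom Nj$ for $j\le t$, we get
$w(\cU)\le e^z(16n/N)^t$, contrary to the hypothesis.
\end{proof}

Let $h_j$ be the density, with respect to $\mu$, of the marginal of $\nu$ on
$[j]$, and let $h:=h_t$. These functions are invariant under isomorphism, and
$h$ vanishes outside $\cP$. If $S$ and $S'$ are $t$-subsets of $[N]$ with
$|S\cap S'|=j$, then $G_N[S]$ and $G_N[S']$ are conditionally independent given
$G_N[S\cap S']$. Hence
\begin{equation}\label{corr}
\Ex\,h(G_N[S])=1,\qquad
\Ex\big[h(G_N[S])\,h(G_N[S'])\big]=\Ex\,h_j(G_j)^2\le\max h_j .
\end{equation}
For $j<k$ we have $h_j=1$. The probability $\pi_j$ that two independent uniform
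$t$-subsets of $[N]$ share exactly $j$ vertices satisfies
$$
\pi_j\le\binom tj^2\Big/\binom Nj\le(t^2/N)^j .
$$
We estimate
$$
\Delta:=\sum_{j=k}^t\pi_j\max h_j .
$$
By Claim \ref{spread}, the terms with $j>\gamma M$ contribute at most
$4^{-t}e^{-z}\sum_j\binom tj^2\le e^{-z}$. For the other terms we use the
trivial bound $h_j\le\mu_0^{-\binom jk}$. The terms with $j\le2k$ contribute
$O((t^2/N)^k)$. For $2k<j\le\gamma M$, the $j$-th term is at most $n^{-j/2}$,
by (\ref{small}) and $t^2/N\le n^{-3/4}$. These terms contribute at most
$n^{-k}\le(t^2/N)^k$. So, for a constant $D=D(k,\mu)$,
\begin{equation}\label{delta}
\Delta\le D\,(t^2/N)^k+e^{-z}.
\end{equation}

To prove (a), let $X:=\sum_Sh(G_N[S])$, where $S$ ranges over the $t$-subsets
of $[N]$. By (\ref{corr}), $\Ex X^2\le(1+\Delta)(\Ex X)^2$. If $X>0$, there is
a $\cP$-set of size $t$. Chebyshev's inequality and (\ref{delta}) give
$\Prob[X=0]\le\Delta\le e^{-z}+1/n$.

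To prove (b), note that now $\Delta\le\Delta^*:=(D+1)(t^2/N)^k$. Let $Y$ be the
largest number of $\cP$-sets of size $t$ in $G_N$ that pairwise share fewer
than $k$ vertices. Given $G_N$, select each $t$-set $S$ independently with
probability
$$
h(G_N[S])\Big/\left(\Delta^*\binom Nt\right).
$$
This is at most $1$, because $\max h/\binom Nt$ is the last term of $\Delta$.
Only $\cP$-sets can be selected, and their expected number is $1/\Delta^*$. By
(\ref{corr}), the expected number of unordered pairs of selected sets sharing
at least $k$ vertices is at most $\Delta/(2\Delta^{*2})\le1/(2\Delta^*)$.
Deleting one set from each such pair shows that $\Ex Y\ge1/(2\Delta^*)$.

Recoloring one $k$-set changes $Y$ by at most $1$, since that $k$-set lies in
at most one member of any admissible collection. The bounded differences
inequality \cite{Mc} gives
$$
\Prob[Y=0]\le\exp\left(-\frac{2(\Ex Y)^2}{\binom Nk}\right)
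\le\exp\left(-\frac{N^k}{2(D+1)^2t^{4k}}\right)\le\exp(-n^{3/2}),
$$
because $k\ge2$, $N\ge n/M^3$ and $t\le KM$.\qed

\subsection{Proof of Proposition \ref{sharp}}
Let $a\to\infty$, and choose $n=n(a)$ so that $\binom na2^{-\binom ak}\to1$.
Put $\omega:=\binom na^{1/a}$. Then $a=O(\ln n)$ and $\omega\ge n/a$. For
$1\le j<a$ we have $\binom nj\ge\omega^j$. We also have
$\binom jk/\binom ak\le\binom j2/\binom a2$, and so
$2^{\binom jk}\le2\omega^{j(j-1)/(a-1)}$. Writing $j'=\min(j,a-j)$, we obtain
\begin{equation}\label{overlap}
\sum_{j=1}^{a-1}\binom aj^2\frac{2^{\binom jk}}{\binom nj}
\le2\sum_{j=1}^{a-1}\big(a^2\omega^{-1/2}\big)^{j'}\le n^{-1/2+o(1)} .
\end{equation}

Let $X$ and $X'$ count the edgeless sets of sizes $a$ and $a-1$. By
(\ref{overlap}), the expected number of pairs of distinct intersecting edgeless
$a$-sets tends to $0$. So w.h.p.\ these sets are disjoint, and there is no
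edgeless $(a+1)$-set. The Stein--Chen bound \cite{AGG} also shows that $X$
converges in distribution to a Poisson variable with mean $1$.

Again by (\ref{overlap}), the expected number of ordered pairs of intersecting
edgeless $(a-1)$-sets, equal sets included, is at most
$n^{-1/2+o(1)}(\Ex X')^2$. By the inequalities of Chebyshev and Markov, w.h.p.\
the number of such pairs is at most $n^{-1/3}X'^2$ and $X'>0$. Tur\'an's
theorem then gives at least $n^{1/3}$ disjoint edgeless $(a-1)$-sets. Therefore
w.h.p.
$$
\alpha_\cP(G_n)=r(a-1)+\min(r,X),
$$
which proves the first assertion.

Finally, w.h.p.\ a partition into $\cP$-sets has at most $X$ parts with more
than $r(a-1)$ vertices, and none with more than $ra$. Hence
$n/\chi_\cP(G_n)\le r(a-1)+o(1)$ w.h.p. The second assertion follows by
considering the event $X\ge r$.\qed

\begin{thebibliography}{99}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for
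Poisson approximations: the Chen--Stein method, Ann. Probab. 17 (1989), 9--25.
\bibitem{BMM} T. Bohman, M. Michelen and D. Mubayi, The largest $K_r$-free set
of vertices in a random graph, preprint, 2026.
\bibitem{B88} B. Bollob\'as, The chromatic number of random graphs,
Combinatorica 8 (1988), 49--55.
\bibitem{BE} B. Bollob\'as and P. Erd\H os, Cliques in random graphs, Math.
Proc. Cambridge Philos. Soc. 80 (1976), 419--427.
\bibitem{BT95} B. Bollob\'as and A. Thomason, Generalized chromatic numbers of
random graphs, Random Structures Algorithms 6 (1995), 353--356.
\bibitem{BT00} B. Bollob\'as and A. Thomason, The structure of hereditary
properties and colourings of random graphs, Combinatorica 20 (2000), 173--202.
\bibitem{DN} R. Dotson and B. Nagle, Hereditary properties of hypergraphs,
J. Combin. Theory Ser. B 99 (2009), 460--473.
\bibitem{FKM10} N. Fountoulakis, R. J. Kang and C. McDiarmid, The $t$-stability
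number of a random graph, Electron. J. Combin. 17 (2010), R59.
\bibitem{FKM14} N. Fountoulakis, R. J. Kang and C. McDiarmid, Largest sparse
subgraphs of random graphs, European J. Combin. 35 (2014), 232--244.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds
versus fractional expectation-thresholds, Ann. of Math. 194 (2021), 475--495.
\bibitem{He} A. Heckel, The chromatic number of dense random graphs, Random
Structures Algorithms 53 (2018), 140--182.
\bibitem{Is} Y. Ishigami, The number of hypergraphs and colored hypergraphs
with hereditary properties, arXiv preprint, 2007.
\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds,
Combin. Probab. Comput. 16 (2007), 495--502.
\bibitem{KS} M. Krivelevich and B. Sudakov, The chromatic numbers of random
hypergraphs, Random Structures Algorithms 12 (1998), 381--403.
\bibitem{Ma} D. W. Matula, The largest clique size in a random graph, technical
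report, Southern Methodist University, 1976.
\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in: Surveys in
Combinatorics, 1989, Cambridge Univ. Press, 148--188.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment
proof of the spread lemma, arXiv preprint, 2022.
\bibitem{Sc} E. R. Scheinerman, Generalized chromatic numbers of random graphs,
SIAM J. Discrete Math. 5 (1992), 74--80.
\bibitem{Sh} E. Shamir, Chromatic numbers of random hypergraphs and associated
graphs, Adv. Comput. Res. 5 (1989), 127--142.
\bibitem{Ta} M. Talagrand, Are many small sets explicitly small?, in: Proc. 42nd
ACM Symposium on Theory of Computing, 2010, 13--36.
\bibitem{Te} C. Terry, Structure and enumeration theorems for hereditary
properties in finite relational languages, Ann. Pure Appl. Logic 169 (2018),
413--449.
\end{thebibliography}
\end{document}
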